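# Koteljanskii's inequality for permanents: one-sided symmetry and sharp ranges of α

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sra proved a permanental Koteljanskii inequality for symmetrizable inverse $M$-matrices. We show that it suffices for one of the two submatrices involved to be symmetrizable, and we add a remainder term and the equality cases. For $\alpha$-permanents we determine exactly the pairs $(\alpha,n)$ for which no symmetry is needed. We also show that, among $\alpha\le1$, the inequality holds for all symmetric inverse $M$-matrices only when $\alpha\in\{\frac12,1\}$.

## 1. Known and new results

An *inverse $M$-matrix* is an invertible, entrywise nonnegative matrix whose inverse has nonpositive off-diagonal entries. It is *symmetrizable* if a positive diagonal similarity makes it symmetric. For $\alpha>0$ let
$$\operatorname{per}_\alpha A=\sum_\pi\alpha^{c(\pi)}\prod_i a_{i,\pi(i)},$$
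where $c(\pi)$ counts cycles, so that $\operatorname{per}=\operatorname{per}_1$. Write $A_S$ for a principal submatrix. Empty permanents and determinants equal $1$. We study
$$\operatorname{per}_\alpha(A_{S\cup T})\operatorname{per}_\alpha(A_{S\cap T})\ \ge\ \operatorname{per}_\alpha(A_S)\operatorname{per}_\alpha(A_T).\tag{$K_\alpha$}$$

### Previous results

The best results I know of are those of Sra [1].

* His main theorem is that $(K_1)$ holds for every symmetrizable inverse $M$-matrix.
* Using Karlin and Rinott [2], he obtains $(K_{1/2})$ for the same class. Using Royen [3], he obtains $(K_\alpha)$ for all $\alpha>0$ when, in addition, the graph of $A^{-1}$ is a tree.
* Put $\kappa=1+\frac1{\alpha(\alpha+2)}$. Whenever $\kappa^{n-2}>1+1/\alpha$, he constructs an $n\times n$ inverse $M$-matrix violating $(K_\alpha)$ [1, proof of Theorem A.1].

His Problem (b) asks whether $(K_\alpha)$ holds in the symmetrizable case for other $\alpha$. His Problem (c) asks whether, for fixed $n$, it holds for all inverse $M$-matrices once $\alpha$ is large.

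### New results

The first theorem weakens the hypothesis of Sra's main theorem and strengthens its conclusion.

**Theorem 1.** *Let $A$ be any inverse $M$-matrix, and suppose that $A_S$ is symmetrizable. Let $T$ be arbitrary, and put $P=S\setminus T$ and $Q=T\setminus S$. Then*
$$\operatorname{per}A_{S\cup T}\operatorname{per}A_{S\cap T}-\operatorname{per}A_S\operatorname{per}A_T\ \ge\ \Big(\frac{\det A_S}{\det A_P}\Big)^{2}\big(\operatorname{per}A_{P\cup Q}-\operatorname{per}A_P\operatorname{per}A_Q\big)\ \ge\ 0 .$$
*The left side vanishes if and only if $a_{pq}a_{qp}=0$ for all $p\in P$ and $q\in Q$.*

The first inequality is an equality when $A_{S\cap T}$ is a diagonal direct summand of $A$.

The second theorem drops symmetry entirely. It solves Problem (c) with the exact threshold.

**Theorem 2.** *Let $n\ge2$ and $\alpha>0$. Then $(K_\alpha)$ holds for all $n\times n$ inverse $M$-matrices and all $S,T$ if and only if*
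$$\Big(1+\frac1{\alpha(\alpha+2)}\Big)^{n-2}\le1+\frac1\alpha.\tag{1}$$

Condition (1) always holds for $n\le3$. For $n\ge4$ it says $\alpha\ge\alpha_n$, where
$$\alpha_4=\tfrac{\sqrt5-1}2,\qquad \alpha_n=n-\tfrac72+O(1/n).$$
In particular, the ordinary permanent needs no symmetry for $n\le4$, so Sra's $5\times5$ counterexample has the least possible order.

The third theorem answers Problem (b) negatively and settles it for every $\alpha\le1$.

**Theorem 3.** *Let $0<\alpha\le1$. Then $(K_\alpha)$ holds for all symmetric inverse $M$-matrices of all orders, and all $S,T$, if and only if $\alpha\in\{\frac12,1\}$.*

I do not settle the symmetric case for $\alpha>1$ and unbounded $n$. Section 6 explains its relation to an open problem on $O(N)$ spin models.

## 2. Standard facts

Principal submatrices of an inverse $M$-matrix are inverse $M$-matrices and have positive determinant [4]. In particular, a symmetric inverse $M$-matrix is positive definite.

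Let $M=A^{-1}$ and split the index set as $S\sqcup Q$. Principal submatrices of $M$ have nonnegative inverses, so block inversion gives, entrywise,
$$\begin{gathered}A_{QS}A_S^{-1}=-M_Q^{-1}M_{QS}\ge0,\qquad A_S^{-1}A_{SQ}=-M_{SQ}M_Q^{-1}\ge0,\\ A_Q-A_{QS}A_S^{-1}A_{SQ}=M_Q^{-1}\ge0.\end{gathered}\tag{2}$$
Taking $S=\{k\}$ gives $a_{ij}a_{kk}\ge a_{ik}a_{kj}$.

A positive function $p$ is *log-supermodular*, or MTP$_2$, if $p(x\vee y)p(x\wedge y)\ge p(x)p(y)$. For smooth $p$ this means $\partial_i\partial_j\log p\ge0$ for $i\ne j$. Under an MTP$_2$ density, increasing square-integrable functions have nonnegative covariance (the FKG inequality [5]).

We write $x^U=\prod_{i\in U}x_i$ and $U+i=U\cup\{i\}$.

## 3. Proof of Theorem 1

As in [1], we use Gaussian moments and Ginibre's duplication of variables [6]. Here the Gaussian vector lives on $S$ only. The remainder term comes from the following one-site estimate.

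**Lemma 4.** *Let $\rho,\rho'>0$ be such that $\rho^2,\rho'^2$ are independent exponential variables of rate $d$. Put $s=\rho+\rho'$ and $t=\rho-\rho'$. For integers $a,b\ge0$,*
$$\mathbb E[(\rho\rho')^2s^at^b]\ \ge\ d^{-2}\,\mathbb E[s^at^b]\ \ge\ 0 .$$

*Proof.* For odd $b$, both expectations vanish by symmetry. Let $b$ be even, and put $g=\rho\rho'$ and $y=t^2$, so that $s^2=y+4g$. The density of $(g,y)$ on $(0,\infty)^2$ is proportional to
$$g\,e^{-d(y+2g)}\,y^{-1/2}(y+4g)^{-1/2}.$$
The mixed derivative of its logarithm is $2/(y+4g)^2>0$. Apply FKG to $g^2$ and $(y+4g)^{a/2}y^{b/2}$, and use $\mathbb E g^2=d^{-2}$. ∎

We may assume that the index set is $S\sqcup Q$. Diagonal similarity preserves principal permanents and minors, so we may also assume that $A_S$ is symmetric. Put $R=S\cap T$, and for $U\subseteq R$ let
$$\Delta(U)=\operatorname{per}A_{U\cup P\cup Q}\operatorname{per}A_U-\operatorname{per}A_{U\cup P}\operatorname{per}A_{U\cup Q}.$$

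**Step 1: a Gaussian representation.** Let $z\in\mathbb C^S$ be a circular complex Gaussian vector with covariance $A_S$. Write $z_i=\rho_ie^{\mathrm i\theta_i}$ and $X_i=\rho_i^2$. Define
$$\xi=A_{QS}A_S^{-1}z,\qquad \eta=(A_S^{-1}A_{SQ})^{\mathsf T}\bar z,\qquad B=A_Q-A_{QS}A_S^{-1}A_{SQ}.$$
Then
$$\mathbb E\Big[\binom z\xi\binom{\bar z}\eta^{\mathsf T}\Big]=A-(0\oplus B).$$
Wick's formula and the expansion of the permanent of a sum give, for $U\subseteq S$,
$$\operatorname{per}A_U=\mathbb E X^U,\qquad \operatorname{per}A_{U\cup Q}=\mathbb E[X^UF],$$
where
$$F=\operatorname{Re}\sum_{\substack{I,I'\subseteq Q\\|I|=|I'|}}\operatorname{per}\big(B[Q\setminus I,Q\setminus I']\big)\,\xi^I\eta^{I'}.$$

Let $\mathcal C$ be the cone of finite nonnegative combinations of the functions $\rho^a\cos(b\cdot\theta)$, with $a\in\mathbb N_0^S$ and $b\in\mathbb Z^S$. By (2), $F\in\mathcal C$. Also $X^P\in\mathcal C$. Finally, the density of $z$ is proportional to $\exp(H-\sum_i d_i\rho_i^2)$, where $d_i=(A_S^{-1})_{ii}$ and $H\in\mathcal C$.

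**Step 2: duplication.** With primes denoting an independent copy,
$$2\Delta(U)=\mathbb E\big[X^UX'^U(X^P-X'^P)(F-F')\big].$$
Substitute $\theta=u-v$ and $\theta'=u+v$. This surjective endomorphism of the torus preserves Haar measure. Put $s=\rho+\rho'$ and $t=\rho-\rho'$. We have
$$\begin{aligned}\rho^a\cos(b\cdot\theta)\pm\rho'^a\cos(b\cdot\theta')={}&(\rho^a\pm\rho'^a)\cos(b\cdot u)\cos(b\cdot v)\\&+(\rho^a\mp\rho'^a)\sin(b\cdot u)\sin(b\cdot v),\end{aligned}$$
and $\rho^a\pm\rho'^a$ are polynomials in $(s,t)$ with nonnegative coefficients. Hence $(X^P-X'^P)(F-F')e^{H+H'}$ expands, with nonnegative coefficients, into terms $s^at^b\,h(u)h(v)$ with $h$ real.

Termwise integration is legitimate. Use $|t_i|\le s_i$ and $|\cos x\cos y|+|\sin x\sin y|\le1$. The sum of the absolute values of the terms, times $e^{-\sum d_i(\rho_i^2+\rho_i'^2)}$, is then at most a polynomial times
$$\exp\big(-\tfrac12s^{\mathsf T}A_S^{-1}s-\tfrac12|t|^{\mathsf T}A_S^{-1}|t|\big),$$
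where $|t|=(|t_i|)_i$.

Each angular integral is a square. Therefore there are $\gamma_{a,b}\ge0$, independent of $U$, such that
$$\Delta(U)=\sum_{a,b}\gamma_{a,b}\prod_{i\in S}\mathbb E_i\big[(\rho\rho')^{2\cdot\mathbf 1_U(i)}s^{a_i}t^{b_i}\big],$$
where $\mathbb E_i$ is the expectation in Lemma 4 with rate $d_i$. For $r\in R$, that lemma gives
$$\Delta(R)\ge d_r^{-2}\Delta(R\setminus r)=\Big(\frac{\det A_S}{\det A_{S\setminus r}}\Big)^2\Delta(R\setminus r).$$
Delete $r$ from the matrix and repeat. The determinants telescope, which proves the first inequality. The second holds because $A\ge0$.

**Step 3: equality.** Suppose $a_{pq}a_{qp}>0$ for some $p\in P$, $q\in Q$. The transposition $(p\,q)$ then makes $\Delta(\varnothing)>0$, so $\Delta(R)>0$.

Conversely, suppose there is no such pair. Since $a_{ij}a_{kk}\ge a_{ik}a_{kj}$, the relation $a_{ij}a_{ji}>0$ is an equivalence relation, and every cycle of positive weight lies in one class. Principal permanents therefore factor over the classes. Each class misses $P$ or $Q$, so $\Delta(R)=0$. ∎

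## 4. Proof of Theorem 2

Necessity is Sra's construction, quoted in Section 1. We prove sufficiency by induction on $n$. Orders $0$ and $1$ are trivial, and (1) persists when $n$ decreases.

Put $f(U)=\operatorname{per}_\alpha A_U>0$. A positive set function is log-supermodular if it satisfies all the local inequalities
$$f(R)f(R+i+j)\ge f(R+i)f(R+j),\qquad i\ne j,\quad i,j\notin R.$$
By induction, we need only treat the case where $R+i+j$ is the whole index set, and we may assume that $f$ is log-supermodular on subsets of $R$. Thus $m(U)=f(R\setminus U)/f(R)$ satisfies
$$m(U)m(V)\le m(U\cup V)\qquad\text{for disjoint }U,V\subseteq R.\tag{3}$$

The plan is to compare intersecting cycles through $i$ and through $j$ with single cycles through both. We remove the intersections one point at a time.

**Step 1: generating functions.** Work in the commutative algebra $\mathbb R[x_r:r\in R]/(x_r^2:r\in R)$. Write its elements as $F=\sum_UF_Ux^U$, and write $F\succeq0$ if all $F_U\ge0$. Put
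$$\Phi=\sum_{U\subseteq R}f(U)x^U,\qquad \langle F\rangle=\frac{(F\Phi)_R}{f(R)}=\sum_UF_U\,m(U).$$
Let $X=\operatorname{diag}(x)$ with $x_i=x_j=0$, let $M=A^{-1}$, and set
$$g=(M-X)^{-1}=A+AXA+AXAXA+\cdots .$$
The coefficient $(g_{ab})_U$ is the total $A$-weight of the paths from $a$ to $b$ whose interior vertices are the elements of $U$, each used once. Sorting permutations by their cycles through $i$ and $j$ gives
$$\frac{f(R+i)}{f(R)}=\alpha\langle g_{ii}\rangle,\qquad \frac{f(R+i+j)}{f(R)}=\alpha^2\langle g_{ii}g_{jj}\rangle+\alpha\Gamma,\qquad \Gamma:=\langle g_{ij}g_{ji}\rangle .$$

Put $\mu(U)=(g_{ii})_U\,m(U)$ and $\nu(V)=(g_{jj})_V\,m(V)$. For $B\subseteq R$, define
$$L(B)=\sum_{\varnothing\ne U\cap V\subseteq B}\mu(U)\nu(V).$$
By (3), $\langle g_{ii}\rangle\langle g_{jj}\rangle\le\langle g_{ii}g_{jj}\rangle+L(R)$. It therefore suffices to prove $L(R)\le\Gamma/\alpha$.

We will show that, for $r\in R\setminus B$,
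$$\alpha(\alpha+2)\big(L(B+r)-L(B)\big)\le\Gamma+L(B).\tag{4}$$
This says $\Gamma+L(B+r)\le\kappa\,(\Gamma+L(B))$. Since $L(\varnothing)=0$, it yields $L(R)\le(\kappa^{n-2}-1)\Gamma$, which is at most $\Gamma/\alpha$ by (1).

**Step 2: decomposition at $r$.** Let $G=g_{rr}|_{x_r=0}\succeq0$. Sorting permutations by the cycle through $r$ gives $\Phi=(1+\alpha x_rG)\,\Phi|_{x_r=0}$. Hence
$$\langle F\rangle=\alpha\langle x_rGF\rangle\qquad\text{if $F$ does not involve }x_r.\tag{5}$$

Let $h$ be the inverse of the matrix obtained from $M-X$ by deleting row and column $r$. Put
$$u_a=-\sum_{b\ne r}h_{ab}M_{br},\qquad v_b=-\sum_{a\ne r}M_{ra}h_{ab}.$$
The entries of $h,u,v$ do not involve $x_r$. They are $\succeq0$, because principal submatrices of $M$ have nonnegative inverses. Block inversion gives $g_{rr}=G(1+x_rG)$ and
$$g_{ab}=h_{ab}+u_av_b\,G(1+x_rG)\qquad(a,b\ne r).$$
Set $\varphi=u_iv_iG$ and $\psi=u_jv_jG$. Then
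$$g_{ii}=h_{ii}+\varphi(1+x_rG),\qquad g_{jj}=h_{jj}+\psi(1+x_rG),\qquad g_{ij}g_{ji}\succeq\varphi\psi(1+2x_rG).$$
In particular, by (5),
$$\Gamma\ge(1+2/\alpha)\langle\varphi\psi\rangle.\tag{6}$$

For disjoint $U,W\subseteq R\setminus r$, put
$$a(U,W)=\varphi_U\,G_W\,m(U\cup W+r).$$
Define $b(V,W')$ in the same way, with $\psi$ in place of $\varphi$. The formula for $g_{ii}$ and (5) give
$$\sum_{U\sqcup W=Y}a(U,W)=\mu(Y+r)\qquad(Y\subseteq R\setminus r),\tag{7}$$
$$\alpha\sum_Wa(U,W)=\varphi_U\,m(U)\le\mu(U).\tag{8}$$
The same relations hold for $b,\psi,\nu$.

**Step 3: proof of (4).** By (7),
$$L(B+r)-L(B)=\sum_{(U\cup W)\cap(V\cup W')\subseteq B}a(U,W)\,b(V,W')=D_0+D_1,$$
where $D_0$ collects the terms with $U\cap V=\varnothing$ and $D_1$ collects the rest.

For $D_0$, drop the constraint on $W,W'$. Then (8), (3) and (6) give
$$D_0\le\alpha^{-2}\sum_{U\cap V=\varnothing}\varphi_U\psi_V\,m(U)m(V)\le\alpha^{-2}\langle\varphi\psi\rangle\le\frac{\Gamma}{\alpha(\alpha+2)}.$$

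For $D_1$, write $L(B)=L_{00}+L_{10}+L_{01}$ according as $r$ lies in neither set, only the first, or only the second. In every term of $D_1$, the three sets
$$U\cap V,\qquad (U\cup W)\cap V,\qquad U\cap(V\cup W')$$
are nonempty subsets of $B$. We keep one of these conditions at a time.

* Keep the first, and sum over $W,W'$ by (8). This gives $\alpha^2D_1\le L_{00}$.
* Keep the second, sum over $W'$ by (8), and group $(U,W)$ by (7). This gives $\alpha D_1\le L_{10}$.
* Keep the third. In the same way, $\alpha D_1\le L_{01}$.

Adding these gives $\alpha(\alpha+2)D_1\le L(B)$. This proves (4), and hence the theorem. ∎

**The threshold.** Let $\ell(\alpha)=\log(1+1/\alpha)=\int_0^1\frac{ds}{\alpha+s}$, a strictly log-convex function. Since $\log\kappa=\ell(\alpha)-\ell(\alpha+1)$, condition (1) for $n\ge4$ reads
$$\frac{\ell(\alpha+1)}{\ell(\alpha)}\ge1-\frac1{n-2}.$$
The left side increases strictly from $0$ to $1$, so equality defines a unique $\alpha_n$. For $n=4$ the condition is $\alpha^2+\alpha\ge1$. The expansion $1/\ell(\alpha)=\alpha+\frac12-\frac1{12\alpha}+O(\alpha^{-2})$ gives $\alpha_n=n-\frac72+O(1/n)$.

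## 5. Proof of Theorem 3

The cases $\alpha=\frac12$ and $\alpha=1$ are in [1]. For the other values, we show that $(K_\alpha)$ would force a partition function to be MTP$_2$, and then show that it is not.

### 5.1 The partition function

Let $J$ be a symmetric nonnegative matrix with zero diagonal, viewed as edge weights on a vertex set $V$. Expand
$$\det(I-\operatorname{diag}(w)J)^{-\alpha}=\exp\Big(\alpha\sum_{l\ge1}\frac{\operatorname{tr}\big((\operatorname{diag}(w)J)^l\big)}l\Big)=\sum_{k\in\mathbb N_0^V}c_k(J)w^k .$$
All $c_k(J)$ are nonnegative. With $(\alpha)_l$ the rising factorial, define
$$Z_\alpha(J)=\sum_k\frac{c_k(J)}{\prod_v2^{k_v}(\alpha)_{k_v}},\qquad J[x]_{uv}=J_{uv}\sqrt{x_ux_v},\qquad \gamma_\alpha(dx)=\prod_v\frac{x_v^{\alpha-1}dx_v}{2^\alpha\Gamma(\alpha)}.$$
Note that $c_k(J[x])=c_k(J)x^k$.

Suppose $M=\operatorname{diag}(s)-J$ is positive definite. Then the series in $w$ converges at $w_v=1/s_v$, and termwise integration gives
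$$\int_{(0,\infty)^V} e^{-s\cdot x/2}Z_\alpha(J[x])\,\gamma_\alpha(dx)=(\det M)^{-\alpha}.\tag{9}$$
Convergence persists for slightly smaller $s$, and $\sum_ly^l/(\alpha)_l\le C_\varepsilon e^{(1+\varepsilon)y}$. Hence, for some $C,c>0$,
$$e^{-s\cdot x/2}Z_\alpha(J[x])\le Ce^{-c\sum_vx_v}.\tag{10}$$

Write $\chi_\alpha(A)$, where $A=M^{-1}$, for the probability law obtained by normalizing the measure in (9). This is the multivariate gamma law. If $Y\sim\chi_\alpha(A)$, then
$$\mathbb Ee^{-\lambda\cdot Y/2}=\det(I+A\operatorname{diag}\lambda)^{-\alpha},\qquad \mathbb EY^k=2^{|k|}\operatorname{per}_\alpha A^{(k)}.$$
Here $A^{(k)}$ repeats row and column $v$ exactly $k_v$ times. The moment formula is Vere-Jones's [7]. In particular, $\mathbb EY_v=2\alpha a_{vv}$ and $\operatorname{Cov}(Y_u,Y_v)=4\alpha a_{uv}^2$.

When $N=2\alpha$ is an integer, comparing (9) with a Gaussian integral in polar coordinates gives
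$$Z_\alpha(J)=\mathbb E\exp\sum_{\{u,v\}}J_{uv}\,\sigma_u\cdot\sigma_v,\tag{11}$$
where the $\sigma_v$ are independent uniform unit vectors in $\mathbb R^N$. This is the partition function of the $O(N)$ model.

**Lemma 5.** *If $(K_\alpha)$ holds for all symmetric inverse $M$-matrices, then $x\mapsto Z_\alpha(J[x])$ is MTP$_2$ for every $J$.*

*Proof.* Write $A^{(k)}=EAE^{\mathsf T}$, where each row of $E$ is a coordinate vector. For $\varepsilon>0$,
$$\begin{pmatrix}A&AE^{\mathsf T}\\EA&A^{(k)}+\varepsilon I\end{pmatrix}^{-1}=\begin{pmatrix}M+E^{\mathsf T}E/\varepsilon&-E^{\mathsf T}/\varepsilon\\-E/\varepsilon&I/\varepsilon\end{pmatrix}.$$
Since $E^{\mathsf T}E$ is diagonal, $A^{(k)}+\varepsilon I$ is an inverse $M$-matrix. Letting $\varepsilon\to0$ shows that $k\mapsto\mathbb EY^k$ is log-supermodular on $\mathbb N_0^V$.

We now use Post–Widder inversion. Take $M=2\tau I-J$ with $\tau$ large. Up to positive factors that each depend on at most one $k_v$, the moment $\mathbb EY^k$ equals $\mathbb EZ_\alpha(J[\xi])$. Here the $\xi_v$ are independent gamma variables of shape $\alpha+k_v$ and rate $\tau$.

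Choose $k_v=\lfloor\tau x_v\rfloor$, a choice that commutes with $\vee$ and $\wedge$. As $\tau\to\infty$, we have $\xi\to x$ in probability, and (10) with a fixed $s$ gives uniform integrability. So $\mathbb EZ_\alpha(J[\xi])\to Z_\alpha(J[x])$, and the inequality passes to the limit. ∎

### 5.2 The range $0<\alpha<\frac12$

Put $N=2\alpha$. A single edge of weight $t$ has partition function
$$z(t)=\sum_l\frac{(t^2/4)^l}{l!\,(\alpha)_l},\qquad\text{which satisfies}\qquad z''+\frac{N-1}{t}z'=z .$$
Take an edge $ab$ of weight $t$. Join a new vertex $i$ to $a$ and $b$ with weights $\sqrt x$, and a new vertex $j$ to $a$ and $b$ with weights $\sqrt y$. Then
$$Z_\alpha=z+\frac{x+y}N(z+z')+\frac{xy}{N^2}(z+2z'+z'')+O(x^2+y^2).$$
For integer $N$ this follows from (11), because averaging over $\sigma_i$ gives the factor $1+x(1+\sigma_a\cdot\sigma_b)/N+O(x^2)$. It extends to all $\alpha>0$ because each Taylor coefficient in $(t,x,y)$ is rational in $\alpha$.

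MTP$_2$ in $(x,y)$ would give $zz''\ge z'^2$. So $w=z'/z>0$ would be nondecreasing on $(0,\infty)$. But
$$w'=1-w^2+(1-N)w/t .$$
A positive nondecreasing solution must tend to $1$, so $w\le1$. Then $w'\ge(1-N)w/t$, and $N<1$ forces $w\to\infty$. This is a contradiction, so $(K_\alpha)$ fails by Lemma 5.

### 5.3 An expansion for large weights

Let $d=2\alpha-1>0$, and let the graph of $J$ be connected. Fix a root $o$ and put $V'=V\setminus o$. Let $\mathcal L$ be the weighted Laplacian with row and column $o$ deleted. Let $G=\mathcal L^{-1}$, extended by zero at $o$. For an edge $e=uv$, put
$$\delta_e=G_{uu}-G_{vv},\qquad r_e=G_{uu}+G_{vv}-2G_{uv}.$$
Thus $r_e$ is the effective resistance across $e$.

**Lemma 6.** *As $t\to\infty$,*
$$\log Z_\alpha(tJ)=c(t)+t\sum_eJ_e-\frac d2\log\det\mathcal L+\frac{d}{8t}\sum_eJ_e\big((1-d)\delta_e^2+r_e^2\big)+O(t^{-2}),$$
*where $c(t)$ depends only on $t$, $\alpha$ and $|V|$.*

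*Proof.* We first split off one real Gaussian field, as in the Ray–Knight isomorphism theorems (see [8]). For large $s\in\mathbb R^{V'}$, put $K=\operatorname{diag}(s)-J_{V'}$ and $h=(J_{vo})_{v\in V'}$. With $w_v=1/s_v$ on $V'$,
$$\det(I-\operatorname{diag}(w)J)=\frac{\det K}{\prod_vs_v}\,(1-w_o\,h^{\mathsf T}K^{-1}h).$$
Fix $x_o=1$. Expanding in $w_o$ and integrating termwise over the other coordinates gives
$$\begin{aligned}\int e^{-s\cdot x/2}Z_\alpha(J[1,x])\,\gamma_\alpha(dx)&=(\det K)^{-\alpha}e^{h^{\mathsf T}K^{-1}h/2}\\&=(\det K)^{-d/2}\int_{\mathbb R^{V'}} e^{-\eta^{\mathsf T}K\eta/2+h\cdot\eta}\frac{d\eta}{(2\pi)^{|V'|/2}}.\end{aligned}$$
Let $Y\sim\chi_{d/2}(\mathcal L^{-1})$, and put $Y_o=0$, $\eta_o=1$ and $D_v=\sum_uJ_{uv}$. Then
$$(\det K)^{-d/2}=(\det\mathcal L)^{-d/2}\,\mathbb E\exp\Big(-\tfrac12\sum_{v\in V'}(s_v-D_v)Y_v\Big).$$
Both sides are now Laplace transforms, the right side in the variables $x_v=Y_v+\eta_v^2$. We compare densities at $x=\mathbf 1$, using
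$$\sum_{e=uv}J_e\eta_u\eta_v=\tfrac12\sum_{v\in V}D_v\eta_v^2-\tfrac12\sum_{e=uv}J_e(\eta_u-\eta_v)^2 .$$
The result is
$$Z_\alpha(J)=\frac{C\,e^{\sum_eJ_e}}{(\det\mathcal L)^{d/2}}\sum_{\epsilon\in\{\pm1\}^{V'}}\mathbb E\left[\mathbf 1_{\{\max Y<1\}}\frac{\exp\big(-\frac12\sum_{e=uv}J_e(\eta_u-\eta_v)^2\big)}{\prod_v\sqrt{1-Y_v}}\right],\tag{12}$$
where $\eta_v=\epsilon_v\sqrt{1-Y_v}$ and $C=C(\alpha,|V|)>0$.

Pointwise comparison is valid because both densities are continuous. For the right side, substitute $Y_v=x_vy_v$. The density becomes the integral of a continuous function of $(x,y)$ against $\prod_v y_v^{d/2-1}(1-y_v)^{-1/2}dy_v$ on the unit cube.

Now replace $J$ by $tJ$, and hence $Y$ by $Y/t$. By (10), the density of $Y$ is at most $C'\prod_vy_v^{d/2-1}e^{-cy_v}$. So the region $\max Y>t^{1/8}$ contributes $O(e^{-c't^{1/8}})$ to the sum in (12).

Consider the region $\max Y\le t^{1/8}$. If some $\epsilon_v=-1$, connectedness gives an edge with $|\eta_u-\eta_v|\ge1$, and the contribution is $O(e^{-c't})$. If all signs are positive, the integrand is
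$$1+\frac1t\Big(\frac12\sum_vY_v-\frac18\sum_{e=uv}J_e(Y_u-Y_v)^2\Big)+O\Big(\frac{(1+|Y|)^4}{t^2}\Big).$$

It remains to compute the mean of the coefficient of $1/t$. Put $s_e=G_{uu}+G_{vv}$. Since $\mathbb EY_v=dG_{vv}$ and $\operatorname{Cov}(Y_u,Y_v)=2dG_{uv}^2$,
$$\mathbb E(Y_u-Y_v)^2=(d^2+d)\delta_e^2+2d\,s_er_e-d\,r_e^2 .$$
For $v\ne o$, the identity $\mathcal LG=I$ gives
$$\sum_uJ_{uv}(G_{vv}-G_{uu})=2-\sum_uJ_{uv}r_{uv}.$$
Multiply by $G_{vv}$ and sum over $v$ to obtain
$$\sum_eJ_es_er_e=2\sum_vG_{vv}-\sum_eJ_e\delta_e^2 .$$
The mean is therefore $\frac d8\sum_eJ_e\big((1-d)\delta_e^2+r_e^2\big)$, as claimed. ∎

### 5.4 The range $\frac12<\alpha<1$

Here $0<d<1$. We use a balanced Wheatstone bridge, so that only the $1/t$ term of Lemma 6 matters.

Take a cycle of $4m$ edges, each of weight $m$. Label its vertices by $s\in\frac1m\mathbb Z$ modulo $4$, with root $0$. Join a new vertex $i$ to $0$ and $2$ by edges of weight $2p$. Join a new vertex $j$ to $1$ and $3$ by edges of weight $2q$. Call this weighting $J_{p,q}$.

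If $(K_\alpha)$ held, Lemma 5 with $x_i=p^2$ and $x_j=q^2$ would give
$$Z_\alpha(tJ_{2,2})\,Z_\alpha(tJ_{1,1})\ge Z_\alpha(tJ_{1,2})\,Z_\alpha(tJ_{2,1})\qquad\text{for all }t>0.\tag{13}$$

On the bare cycle, the potentials of unit currents from $2$ to $0$ and from $1$ to $3$ are
$$\phi(s)=\frac{|s|}2\quad(|s|\le2),\qquad \psi(s)=\begin{cases}s/2,&-1\le s\le1,\\(2-s)/2,&1\le s\le3.\end{cases}$$
Each has potential drop $1$ between its own terminals and drop $0$ between the other pair.

Eliminating $i$ and $j$ adds chords of weights $p$ and $q$. Put $\lambda=p/(1+p)$ and $\mu=q/(1+q)$. The rank-one update formulas give
$$\det\mathcal L=16pq(1+p)(1+q)\det\mathcal L^0,\qquad G=G^0-\lambda\phi\phi^{\mathsf T}-\mu\psi\psi^{\mathsf T}\ \text{ on the cycle},$$
where the superscript $0$ refers to the bare cycle. So $\sum_eJ_e$ and $\log\det\mathcal L$ are each a function of $p$ plus a function of $q$. Such terms cancel in (13).

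The four new edges also contribute only such terms to the $1/t$ coefficient:

* On the edges at $i$, we have $|\delta_e|=r_e=\frac{1-\lambda}4+\frac1{4p}$.
* On the edges at $j$, we have $r_e=\frac{1-\mu}4+\frac1{4q}$ and $|\delta_e|=\frac1{4q}-\frac{1-\mu}4$.

On a cycle edge, $r_e$ and $\delta_e$ are affine in $(\lambda,\mu)$. So only the coefficient of $\lambda\mu$ in their squares matters.

First, $r_e=r_e^0-(\lambda+\mu)/(4m^2)$. The coefficient of $\lambda\mu$ in $\sum_eJ_er_e^2$ is therefore
$$4m\cdot m\cdot\frac{2}{16m^4}=\frac1{2m^2}.$$

Second, its coefficient in $\sum_eJ_e\delta_e^2$ is $2m\sum_e\nabla_e(\phi^2)\nabla_e(\psi^2)$, where $\nabla_e$ is the increment along $e$. The two halves of the cycle contribute equally. Summing over edge midpoints $s$, the coefficient equals
$$\frac1m\Big(\sum_{0<s<1}s^2-\sum_{1<s<2}s(2-s)\Big)=2\Big(\frac13-\frac1{12m^2}\Big)-1=-\frac{2m^2+1}{6m^2}.$$

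As $p$ and $q$ go from $1$ to $2$, each of $\lambda,\mu$ increases by $\frac16$. Lemma 6 now gives
$$\log\frac{Z_\alpha(tJ_{2,2})\,Z_\alpha(tJ_{1,1})}{Z_\alpha(tJ_{1,2})\,Z_\alpha(tJ_{2,1})}=\frac1{36}\cdot\frac d{8t}\cdot\frac{3-(1-d)(2m^2+1)}{6m^2}+O(t^{-2}).$$
Choose $m$ with $(1-d)(2m^2+1)>3$, and then choose $t$ large. The right side is negative, which contradicts (13). This completes the proof of Theorem 3. ∎

## 6. Consequences and the remaining case

**Multivariate gamma laws.** Royen [3, §1] mentions, as a very optimistic conjecture, that all infinitely divisible multivariate gamma laws are MTP$_2$. The laws $\chi_\alpha(A)$ above are infinitely divisible. Sections 5.2 and 5.4 show that their densities can fail to be MTP$_2$ for every $\alpha\in(0,1)\setminus\{\frac12\}$.

**Non-integer spin dimension.** Abdesselam [9, §1] tentatively suggests that the second Griffiths inequality for the $O(N)$ model holds for all real $N\ge1$. The function $Z_{N/2}$ is the continuation of (11) whose Taylor coefficients are rational in $N$. For this continuation, the failure of (13) shows that $\partial_{J_e}\partial_{J_f}\log Z_{N/2}\ge0$ is false for every $1<N<2$.

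**The symmetric case with $\alpha>1$.** Theorem 2 covers the orders $n$ allowed by (1). Suppose that $(K_{N/2})$ held for symmetric inverse $M$-matrices of all orders, for some integer $N\ge3$. In any weighted graph, attach $i$ to $a,b$ and $j$ to $a',b'$, as in Section 5.2. Lemma 5 would then give
$$\operatorname{Cov}(\sigma_a\cdot\sigma_b,\ \sigma_{a'}\cdot\sigma_{b'})\ge0$$
in every $O(N)$ ferromagnet. This is the basic case of the second Griffiths inequality, which to my knowledge is open for $N\ge3$ (see [9]).
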